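\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Rm{\mathbb R}
\def\Tm{\mathbb T}
\def\Zm{\mathbb Z}
\def\cU{\mathcal U}
\allowdisplaybreaks \numberwithin{equation}{section}

\title[The sharp form of a theorem of Caffarelli and Vasseur]
{The sharp form of a theorem of Caffarelli--Vasseur and Kiselev--Nazarov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caffarelli and Vasseur, and then Kiselev and Nazarov, proved a $C^\beta$
estimate for the critical drift diffusion equation with a divergence free
velocity whose BMO norm is at most $B$. We show that in every dimension
$d\geq2$ the best exponent $\beta$ is of order $1/(B\log B)$, and that the
same exponent is available for velocities in the larger space
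$B^0_{\infty,\infty}$. We also decide whether the divergence free condition
is needed. It can be dropped if $B$ is small, and it cannot be dropped in
general: a velocity that stays bounded in BMO can destroy the continuity of
a smooth solution in finite time.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{CV}, Caffarelli and Vasseur established H\"older regularity for the
equation
\begin{equation}\label{ps}
\theta_t=(u\cdot\nabla)\theta-\Lambda\theta,\qquad
\Lambda=(-\Delta)^{1/2},\qquad\theta(x,0)=\theta_0(x),
\end{equation}
with a divergence free velocity satisfying $\|u(\cdot,t)\|_{BMO}\leq B$.
Kiselev and Nazarov \cite{KN} found a short proof, by duality, of a uniform
$C^\beta$ bound for smooth solutions, with some $\beta=\beta(B,d)>0$. This
paper answers two questions about that theorem: how large $\beta$ can be,
and whether $u$ has to be divergence free.

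We work on the torus $\Tm^d=\Rm^d/\Zm^d$ and identify functions on it with
periodic functions on $\Rm^d$. Let $S_\lambda=e^{\lambda^2\Delta}$, and set
\[
\|f\|_{BMO}=\sup_D\frac1{|D|}\int_D|f-\overline f_D|\,dx,\quad
\|f\|_*=\sup_{\lambda>0}\lambda\|\nabla S_\lambda f\|_{L^\infty},\quad
[f]_\beta=\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^\beta},
\]
where $D$ runs over the balls in $\Rm^d$ and $\overline f_D$ is the mean over
$D$. The second quantity is the seminorm of the Besov space
$\dot B^0_{\infty,\infty}$, the largest translation invariant space that
scales like BMO. In particular, $\|f\|_*\leq C\|f\|_{BMO}$.

\begin{theorem}\label{main1}
Let $\theta,u\in C^\infty(\Tm^d\times[0,T])$ satisfy \eqref{ps}. Suppose that
$u$ is divergence free and $\|u(\cdot,t)\|_*\leq B$ for all $t$, where
$B\geq2$. Then for $0<t\leq T$,
\begin{equation}\label{kr}
[\theta(\cdot,t)]_\beta\leq\frac{C(d)}\beta
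\min\left([\theta_0]_\beta,\
\frac{\|\theta_0\|_{L^\infty}}{\min(1,t)^{\beta}}\right)
\qquad\text{with}\qquad\beta=\frac{c(d)}{B\log B}.
\end{equation}
\end{theorem}

The exponent is optimal, logarithm included, already for BMO. (For $d=1$ a
divergence free velocity is constant in $x$.)

\begin{theorem}\label{main2}
Let $d\geq2$. For every sufficiently large $B$ there is a divergence free
$u\in C^\infty(\Tm^d\times[0,1))$ with $\sup_t\|u(\cdot,t)\|_{BMO}\leq B$
such that the solution of \eqref{ps} with $\theta_0=\sin2\pi x_1$ satisfies
\[
\lim_{t\to1}\,[\theta(\cdot,t)]_\beta=\infty
\qquad\text{for every}\qquad\beta>\frac{C(d)}{B\log B}.
\]
\end{theorem}

If nothing is assumed about the divergence, the answer depends on the size
of $B$.

\begin{theorem}\label{main3}
Let $d\geq1$.

{\rm(a)} There are $T_*\leq1$ and $u\in C^\infty(\Tm^d\times[0,T_*))$ with
$\sup_t\|u(\cdot,t)\|_{BMO}\leq C(d)$ such that the solution of \eqref{ps}
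with $\theta_0=\sin2\pi x_1$ loses continuity at time $T_*$. Namely,
$\theta(x^k,t_k)-\theta(y^k,t_k)>1$ for some $x^k,y^k\to0$ and $t_k\to T_*$.

{\rm(b)} For every $\beta\in(1/2,1)$ there is $\varepsilon(\beta,d)>0$ such
that all smooth $\theta,u$ satisfying \eqref{ps} and
$\sup_t\|u(\cdot,t)\|_{BMO}\leq\varepsilon(\beta,d)$ obey
$[\theta(\cdot,t)]_\beta\leq C(\beta,d)[\theta_0]_\beta$.
\end{theorem}

\noindent{\it Remark.} Part (a) comes from a stronger fact. In one
dimension, the solution generated by an \emph{arbitrary} smooth velocity is
a uniform limit of solutions generated by smooth velocities of BMO norm at
most $26$ (Theorem~\ref{univ}).

\smallskip
Let us compare these results with earlier work. The constraints on the
constants in \cite{KN} lead to $\beta$ of order $B^{-2-\epsilon}$. The theory
for divergence free BMO velocities has since been developed much further
(see e.g. \cite{NNSW,CZ}), but to our knowledge the size of the exponent had
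not been determined. The observation that bounds on Littlewood--Paley pieces
of $u$ can replace BMO in the De Giorgi scheme is due to Stokols and Vasseur
\cite{SV}, in their work on the surface quasi-geostrophic (SQG) equation in
bounded domains. So the main novelty of Theorem~\ref{main1} is the exponent.
For the SQG equation, Constantin, Tarfulea and Vicol \cite{CTV} obtained an
exponent of order $1/\|\theta_0\|_{L^\infty}$ by using the relation between
$u$ and $\theta$. By Theorem~\ref{main2}, the BMO bound alone cannot give
that.

For velocities that are not divergence free, Silvestre \cite{S1,S2} proved a
H\"older estimate when $u$ is bounded. Vasilyev and Vigneron \cite{VV} proved
one for $u$ in BMO when the negative part of ${\rm div}\,u$ is small in
$L^d$. The gap between $L^\infty$ and BMO is pointed out in \cite{SVZ,DS},
and Theorem~\ref{main3}(a) shows that it cannot be closed.

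The proof of Theorem~\ref{main1} also applies to $\Lambda^\alpha$ with
$1<\alpha<2$, where it addresses a question of Delgadino and Smith \cite{DS};
see Section~\ref{further}. Unless stated otherwise, $C$ and $c$ are positive
constants that depend only on $d$. We abbreviate $\|\cdot\|_{L^p}$ to
$\|\cdot\|_p$.

\section{Preliminaries}\label{prem}

For $x\in\Tm^d$, $|x|$ is the distance to the origin. We write
$\delta_hf=f(\cdot+h)-f$, so that
$\Lambda f=-c_d\,{\rm p.v.}\int_{\Rm^d}\delta_hf\,|h|^{-d-1}\,dh$. The heat
equation gives
\begin{equation}\label{dS}
\partial_\lambda S_\lambda f=2\lambda\sum_i
\partial_iS_{\lambda/\sqrt2}\,\partial_iS_{\lambda/\sqrt2}f,\qquad
\|\partial_\lambda S_\lambda f\|_\infty\leq
C\|\nabla S_{\lambda/\sqrt2}f\|_\infty .
\end{equation}
We begin with two standard consequences, for smooth $f$ and $v$.

\begin{lemma}\label{hold}
Let $0<\beta<1$. If $r\|\nabla S_rf\|_\infty\leq Qr^\beta$ for $0<r\leq1$,
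then $[f]_\beta\leq CQ/\beta$.
\end{lemma}
\begin{proof}
By \eqref{dS}, $\|f-S_rf\|_\infty\leq CQr^\beta/\beta$. Also
$|S_rf(x)-S_rf(y)|\leq Qr^{\beta-1}|x-y|$. Take $r=|x-y|/\sqrt d$.
\end{proof}

\begin{lemma}\label{besov}
Let $\|v\|_*\leq B$ and $\lambda>0$. Then
\begin{equation}\label{low}
|S_\lambda v(x)-S_\lambda v(z)|\leq CB\log(2+|x-z|/\lambda).
\end{equation}
If $F\in L^1(\Tm^d)$ and $\|\delta_hF\|_1\leq M|h|^{1/2}$ for all
$h\in\Rm^d$, then
\begin{equation}\label{high}
\left|\int_{\Tm^d}(v-S_\lambda v)\cdot F\,dx\right|\leq CBM\lambda^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
For $\mu=\max(\lambda,|x-z|)$ we have $|S_\mu v(x)-S_\mu v(z)|\leq B$, and
\eqref{dS} gives $\|S_\mu v-S_\lambda v\|_\infty\leq CB\log(\mu/\lambda)$.
This proves \eqref{low}. For any $\mu>0$ the kernel of $\nabla S_\mu$ has
mean zero, so $\|\nabla S_\mu F\|_1\leq CM\mu^{-1/2}$. Moving one factor in
\eqref{dS} onto $F$, we get
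$|\int\partial_\mu S_\mu v\cdot F|\leq CBM\mu^{-1/2}$. Integration over
$0<\mu<\lambda$ gives \eqref{high}.
\end{proof}

For $0<R\leq1$, introduce the weight
\[
\Omega_R(x)=\Big(1+R^{-2}\sum_{i=1}^d\sin^2\pi x_i\Big)^{1/4}\geq1 .
\]
It is comparable to $(1+|x|/R)^{1/2}$, and differentiation shows that
\begin{equation}\label{om}
|\nabla\Omega_R|\leq\frac CR\Big(1+\frac{|x|}R\Big)^{-1/2},\qquad
|\nabla^2\Omega_R|\leq\frac C{R^2},\qquad
R\,\partial_R\Omega_R=-\frac12\Omega_R+\frac12\Omega_R^{-3}.
\end{equation}
The first bound implies $|\delta_h\Omega_R|\leq C(|h|/R)^{1/2}$. Using this
for $|h|>R$ and the second bound for $|h|\leq R$, we get the first of the
estimates
\begin{equation}\label{om2}
\|\Lambda\Omega_R\|_\infty\leq CR^{-1},\qquad
\|\nabla\Omega_R\|_{4d}\leq CR^{-3/4};
\end{equation}
the other one follows by integrating \eqref{om}. Let $p=4d/(4d-1)$ be the
exponent dual to $4d$, and let $K\geq2$ be a parameter.

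\begin{definition}
For $0<r\leq1/K$, the class $\cU_r$ consists of the mean zero functions
$\varphi\in C^\infty(\Tm^d)$ such that, for some $z\in\Tm^d$,
\[
r^{1/4}\|\varphi\|_p+\int_{\Tm^d}\Omega_{Kr}(x-z)|\varphi(x)|\,dx\leq1 .
\]
\end{definition}

These are variants of the classes in \cite{KN}; the use of an $L^p$ norm in
this context goes back to Dabkowski \cite{Dab}. The next lemma is
\cite[Lemma 2.3]{KN}. It holds because $\int\theta(x,t-s)\psi(x,s)\,dx$ does
not depend on $s$.

\begin{lemma}\label{dual}
Let $\theta$ solve \eqref{ps} with a smooth divergence free $u$. Put
$v(x,s)=u(x,t-s)$, and let $\psi$ solve
\begin{equation}\label{psieq}
\psi_s=-(v\cdot\nabla)\psi-\Lambda\psi,\qquad\psi(x,0)=\varphi(x).
\end{equation}
Then $\int\theta(x,t)\varphi(x)\,dx=\int\theta_0(x)\psi(x,t)\,dx$.
\end{lemma}

Recall that \eqref{psieq} preserves the mean and does not increase the $L^1$
norm.

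\section{The proof of the main estimate}\label{bs}

As in \cite{KN}, everything reduces to a statement about the evolution of
test functions.

\begin{theorem}\label{key}
There are $A=A(d)\geq2$ and $c_0=c_0(d)\leq1/32$ with the following property.
Let $B\geq2$, $K=AB\log B$ and $\beta=c_0/K$. Let $v$ be smooth and
divergence free, with $\|v(\cdot,s)\|_*\leq B$. If $\psi$ solves
\eqref{psieq} and $\varphi\in\cU_r$, then
\[
\psi(\cdot,s)\in C\left(\frac r{r+s}\right)^\beta\cU_{r+s}
\qquad\text{as long as}\quad K(r+s)\leq1 .
\]
\end{theorem}

We first deduce Theorem~\ref{main1} from it.

\begin{proof}[Proof of Theorem~\ref{main1}]
Fix $x_0$, $i$ and $0<r\leq1$, and define $\varphi$ by
$\int f\varphi=r\,\partial_iS_rf(x_0)$. This is a periodized derivative of a
Gaussian. It has mean zero, $\|\varphi\|_1\leq C$, and $\varphi\in C\cU_r$ if
$Kr\leq1$. By Lemma~\ref{dual}, for every $z$,
\[
I:=r\,\partial_iS_r\theta(x_0,t)=
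\int_{\Tm^d}(\theta_0(x)-\theta_0(z))\psi(x,t)\,dx .
\]
Suppose that $R=K(r+t)\leq1$. Since
$|x-z|^\beta\leq CR^\beta\Omega_R(x-z)$, Theorem~\ref{key} gives both
$|I|\leq C(Kr)^\beta[\theta_0]_\beta$ and
$|I|\leq C(r/t)^\beta\|\theta_0\|_\infty$.

Suppose that $K(r+t)>1$. Then $\|\psi(\cdot,t)\|_1\leq C(Kr)^\beta$. This is
clear if $Kr\geq1$; otherwise apply Theorem~\ref{key} at $s=1/K-r$ and use
the monotonicity of the $L^1$ norm. Hence
$|I|\leq C(Kr)^\beta\min([\theta_0]_\beta,\|\theta_0\|_\infty)$.

As $K^\beta\leq K^{1/K}\leq2$, Lemma~\ref{hold} now yields \eqref{kr}.
\end{proof}

\section{The evolution of the test function}\label{etf}

Let $\psi$ be as in Theorem~\ref{key}. We use three length scales,
\[
\tau=r+s,\qquad R=K\tau\leq1,\qquad\lambda=\tau/K .
\]
Let $z(s)$ solve $z'=S_\lambda v(z,s)$, starting from the point associated
with $\varphi\in\cU_r$. Set
\[
m=\|\psi\|_1,\qquad n=\tau^{1/4}\|\psi\|_p,\qquad
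W=\int_{\Tm^d}\Omega_R(x-z(s))|\psi|\,dx,\qquad G=W+n .
\]
These are Lipschitz functions of $s$, with $m\leq W$ and $G(0)\leq1$. The
idea, which is in the spirit of Nash's moment bound \cite{Nash}, is that the
dissipation of $n$ pays for the oscillations of $v$ below the scale
$\lambda$. The scales between $\lambda$ and $R$ then cost only $B\log K$.

\begin{lemma}\label{keylemma}
If $A=A(d)$ is large enough, there are $C_1(d)\geq1$ and $c_1(d)\leq1$ such
that, with $\kappa=c_1/K$, for almost every $s$
\begin{gather}
\tau G'\leq-\tfrac18G+C_1m,\label{Gineq}\\
m'\leq0,\qquad\text{and}\qquad\tau m'\leq-\kappa m
\quad\text{if}\quad G\leq16C_1m.\label{mineq}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\psi(\cdot,s)\not\equiv0$.

We start with {\bf the $L^p$ norm}. Put
$Y=-\tau\frac d{ds}\log\|\psi\|_p$ and $g=|\psi|^{p/2}$. The Cauchy--Schwarz
inequality, applied to $\int_b^a|t|^{p/2-1}dt$, gives
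\[
(a-b)(|a|^{p-2}a-|b|^{p-2}b)\geq c\,(|a|^{p/2}-|b|^{p/2})^2 .
\]
Since $v$ is divergence free, it follows that
\[
\frac Y\tau\|\psi\|_p^p=\int_{\Tm^d}|\psi|^{p-2}\psi\,\Lambda\psi\,dx\geq
c\int_{\Tm^d}\int_{\Rm^d}\frac{|\delta_hg|^2}{|h|^{d+1}}\,dh\,dx
\geq c\|\Lambda^{1/2}g\|_2^2 .
\]
By Plancherel's theorem, $\|\delta_hg\|_2\leq C|h|^{1/2}\|\Lambda^{1/2}g\|_2$.
Also $|\delta_h|\psi||\leq2\max(g,g(\cdot+h))^{2/p-1}|\delta_hg|$, so
H\"older's inequality gives
$\|\delta_h|\psi|\|_p\leq C\|\psi\|_p^{1-p/2}\|\delta_hg\|_2$. Therefore
\begin{equation}\label{modul}
\|\delta_h|\psi|\|_p\leq C(|h|/\tau)^{1/2}\,Y^{1/2}\|\psi\|_p .
\end{equation}
In particular, for $0<\mu\leq1$,
\[
\|\psi\|_p\leq\||\psi|-S_\mu|\psi|\|_p+\|S_\mu|\psi|\|_p
\leq C(\mu Y/\tau)^{1/2}\|\psi\|_p+C\mu^{-1/4}m .
\]
If $Y\leq3/2$, the choice $\mu=c\tau$ shows that $n\leq Cm$. If $Y\geq3/2$,
then $\frac14-Y\leq-\frac12(1+Y)$. In both cases,
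\begin{equation}\label{nineq}
\tau n'=(\tfrac14-Y)\,n\leq-\tfrac12(1+Y)\,n+Cm .
\end{equation}

We turn to {\bf the concentration}. Let $\sigma=1$ on $D_+=\{\psi\geq0\}$ and
$\sigma=-1$ on $D_-=\{\psi<0\}$. The first derivatives of $\psi$ vanish
almost everywhere on its zero set, so
\begin{equation}\label{abs}
\partial_s|\psi|=-v\cdot\nabla|\psi|-\sigma\Lambda\psi\qquad\text{a.e.}
\end{equation}
Write $\Omega=\Omega_R(\cdot-z(s))$. Since
$\sigma\,\delta_h\psi\leq\delta_h|\psi|$, truncating the kernel of $\Lambda$
and passing to the limit gives
$\int\Omega\,\sigma\Lambda\psi\geq\int|\psi|\Lambda\Omega$. By \eqref{om} and
\eqref{om2}, with $F=|\psi|\nabla\Omega$,
\begin{equation}\label{Wineq}
\tau W'\leq-\tfrac12W+Cm
+\tau\int_{\Tm^d}(S_\lambda v-S_\lambda v(z))\cdot F\,dx
+\tau\int_{\Tm^d}(v-S_\lambda v)\cdot F\,dx .
\end{equation}
Denote the last two terms by $I_1$ and $I_2$. As $R/\lambda=K^2$, the bounds
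\eqref{low} and \eqref{om} give
\[
|I_1|\leq\frac{CB}K\,m\,\sup_{\xi\geq0}\frac{\log(2+K^2\xi)}{(1+\xi)^{1/2}}
\leq\frac{CB\log K}K\,m .
\]
Next, by \eqref{modul}, \eqref{om} and \eqref{om2},
\begin{equation}\label{Fmod}
\|\delta_hF\|_1\leq\|\nabla\Omega\|_{4d}\|\delta_h|\psi|\|_p
+m\|\delta_h\nabla\Omega\|_\infty
\leq\frac CR\Big(\frac{|h|}\tau\Big)^{1/2}\big(K^{1/4}Y^{1/2}n+m\big).
\end{equation}
So \eqref{high} gives $|I_2|\leq CBK^{-3/2}(K^{1/4}Y^{1/2}n+m)$. Now
$\log K\leq\log A+2\log B$, and hence $B\log K/K\to0$ as $A\to\infty$,
uniformly in $B\geq2$. We fix $A$ so that
$|I_1|+|I_2|\leq\frac14(Y^{1/2}n+m)$. Adding \eqref{nineq} and \eqref{Wineq},
we obtain \eqref{Gineq}, even with $\frac14$ in place of $\frac18$.

It remains to treat {\bf the $L^1$ norm}, for which we follow \cite{KN}.
Integrating \eqref{abs} and symmetrizing, we find
\[
m'=-\frac{c_d}2\int_{\Tm^d}\int_{\Rm^d}
\frac{\delta_h\sigma\,\delta_h\psi}{|h|^{d+1}}\,dh\,dx
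\leq-c\int_{D_+}\int_{D_-}\frac{|\psi(x)|+|\psi(y)|}{|x-y|^{d+1}}\,dy\,dx\leq0 .
\]
Assume that $G\leq16C_1m$, and let $Q=\{x\in\Tm^d:|x-z|\leq LR\}$. If
$L=L(d)$ is large, then $\int_{\Tm^d\setminus Q}|\psi|\leq CL^{-1/2}W\leq m/4$.
Since $\psi$ has mean zero, $\int_{Q\cap D_\pm}|\psi|\geq m/4$. Restricting
the double integral to $Q\times Q$, we get
\[
m'\leq-cR^{-d-1}m\,\big(|Q\cap D_-|+|Q\cap D_+|\big)\leq-cm/R .
\]
This is \eqref{mineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $\epsilon=\kappa/C_1\leq1$ and $E=m+\epsilon G$, so that $E\leq2G$. If
$G>16C_1m$, then $\tau E'\leq\epsilon\tau G'\leq-\epsilon G/16$. Otherwise,
\[
\tau E'\leq-\kappa m-\epsilon G/8+\epsilon C_1m=-\epsilon G/8 .
\]
Thus $\tau E'\leq-\beta E$ with $\beta=\epsilon/32=c_0/K$, and
$m\leq E\leq2(r/\tau)^\beta$. Now \eqref{Gineq} gives
$(\tau^{1/8}G)'\leq2C_1r^\beta\tau^{-7/8-\beta}$. Since $\beta\leq1/32$,
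integration yields $G\leq C(r/\tau)^\beta$.
\end{proof}

\section{The sharpness of the exponent}\label{sharp}

We use a hyperbolic flow and an odd subsolution, as Silvestre, Vicol and
Zlato\v s \cite{SVZ} did for supercritical velocities. The logarithm comes
from a narrow jet along one axis, where a velocity of BMO norm $B$ reaches
the size $B\log B$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Adding dummy variables changes the BMO norm by at most a dimensional factor,
so we take $d=2$. Let $M\geq4$ and $0<\beta\leq1/2$. The constants $C,c$
below are independent of $M$, $\beta$ and $t\in[0,1)$. Let $f$ be the odd
function on $[-1,1]$ with
\[
f'(\eta)=\log\frac{2e}{\eta^2+1/M}.
\]
Then $1\leq f'(\eta)\leq\log(2e/\eta^2)$, so $\eta f\geq\eta^2$ and
$|f|+|\eta f'|\leq C$. Put
\[
\rho=\sqrt{|x|^2+(1-t)^2},\qquad\xi=x_1/\rho,\qquad\eta=x_2/\rho .
\]
Let $0\leq\chi\leq1$ be smooth and radial, with $\chi=1$ for $|x|\leq1/8$ and
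$\chi=0$ for $|x|\geq1/4$. Define on $[-\frac12,\frac12]^2$, and extend
periodically,
\[
H=M\chi\,x_1f(\eta),\qquad u=(\partial_2H,-\partial_1H),\qquad
\Phi=\chi\,x_1\rho^{\beta-1}+(1-\chi)\sin2\pi x_1 .
\]
For $|x|\leq1/8$ we have
\begin{equation}\label{uform}
u_1=M\xi(1-\eta^2)f'(\eta),\qquad u_2=M\big(\xi^2\eta f'(\eta)-f(\eta)\big).
\end{equation}

First we estimate {\bf the BMO norm}. Before periodization, $u$ is a
compactly supported field on $\Rm^2$, and $u=M(gL,0)+O(M)$ with $g=\chi\xi$
and
\[
L=f'(\eta)=\log2e+\log\rho^2-\log(x_2^2+\rho^2/M).
\]
For $a_i>0$, the function $\log(a_0+a_1x_1^2+a_2x_2^2)$ differs by at most
$\log3$ from the maximum of $\log a_0$, $\log(a_1x_1^2)$ and
$\log(a_2x_2^2)$. Hence $\|L\|_{BMO}\leq C$. Let $D$ be a disc with center
$x_0$ and radius $r$, and let $\rho_0=\rho(x_0)$. Since $|g|\leq1$ and
$|\nabla g|\leq C/\rho$, we have $|g-g(x_0)|\leq C\min(1,r/\rho_0)$ on $D$.
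Since $0<L\leq C+2\log((\rho_0+r)/|x_2|)$ on $D$, we have
$\overline L_D\leq C\log(2+\rho_0/r)$. Therefore
\[
\frac1{|D|}\int_D|gL-g(x_0)\overline L_D|\,dx\leq
\|L\|_{BMO}+C\min(1,r/\rho_0)\log(2+\rho_0/r)\leq C .
\]
A disc of radius less than $1/4$ meets at most one translate of the support,
and for larger discs we use $\|u\|_{L^1(\Tm^2)}\leq CM$. So the periodic
field satisfies $\|u\|_{BMO}\leq CM$.

Next we check that $\Phi$ gives {\bf a subsolution} in the strip
$\Sigma=\{0<x_1<1/2\}$. Let $\delta=\min(x_1,\frac12-x_1)$. Then
$\Phi\geq c\,\delta\rho^{\beta-1}$ and $\Phi_t\leq\Phi/\rho$ in $\Sigma$, and
$|\nabla^k\Phi|\leq C\rho^{\beta-k}$ for $k\leq3$. In particular, the
integral of $|\partial_1\Phi|$ over any disc of radius $r$ is at most
$C(r^{1+\beta}+r^2)$. Split the integral defining $\Lambda\partial_1\Phi$ at
$|h|=\rho/2$, use Taylor's formula inside, and sum over dyadic annuli
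outside. This gives $|\partial_1\Lambda\Phi|\leq C\rho^{\beta-2}$. Being odd
and periodic in $x_1$, $\Lambda\Phi$ vanishes on $\partial\Sigma$, so
$|\Lambda\Phi|\leq C\delta\rho^{\beta-2}$. Thus, for an absolute constant
$C_2$,
\begin{equation}\label{loss}
\Phi_t+\Lambda\Phi\leq C_2\Phi/\rho\qquad\text{in }\Sigma .
\end{equation}
For $x\in\Sigma$ with $|x|\leq1/8$, formula \eqref{uform} and the inequality
$\xi^2+\eta^2\leq1$ give
\[
\frac{\rho\,u\cdot\nabla\Phi}\Phi
=M\big[(1-\eta^2-(1-\beta)\xi^2)f'+(1-\beta)\eta f\big]
\geq M\big[\beta(1-\eta^2)f'+\eta^2/2\big].
\]
If $\eta^2\geq M^{-1/2}$, the right side is at least $M^{1/2}/2$. Otherwise
$f'\geq\frac12\log M$, and it is at least $\frac14\beta M\log M$. We choose
\begin{equation}\label{betachoice}
\beta=\frac{4C_2}{M\log M},
\end{equation}
with $M$ so large that $\beta\leq1/2$ and $M^{1/2}\geq2C_2$. Then
$u\cdot\nabla\Phi\geq C_2\Phi/\rho$ at these points. For
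$1/8\leq|x|\leq1/4$, both $|u_1|$ and $|\partial_2\Phi|$ are at most
$C(M)|x_1|$, and $u=0$ for $|x|\geq1/4$. So
$|u\cdot\nabla\Phi|\leq C(M)\Phi$ in the rest of $\Sigma$. Together with
\eqref{loss}, this shows that for some $\mu=\mu(M)$,
\[
\Phi_t-u\cdot\nabla\Phi+\Lambda\Phi\leq\mu\Phi\qquad\text{in }\Sigma\times[0,1).
\]

Finally, we apply {\bf the comparison principle}. Since $H$ and $\theta_0$
are odd in $x_1$, so is $Z=\theta-e^{-\mu t}\Phi$. In $\Sigma$ we have
$Z_t\geq u\cdot\nabla Z-\Lambda Z$. Also $Z(\cdot,0)\geq0$ there, because
$\rho\geq1$ at $t=0$ and $x_1\leq\sin2\pi x_1$ on $[0,1/4]$. Suppose that
$Z(\cdot,t)$ attains a negative minimum over $\Sigma$ at $x_0$. The function
$e^{s\Delta}Z$ vanishes on $\partial\Sigma$, so $e^{s\Delta}Z\geq Z(x_0)$ in
$\Sigma$ by the maximum principle for the heat equation. Hence
\[
\Lambda Z(x_0)=c\int_0^\infty(Z-e^{s\Delta}Z)(x_0)\,s^{-3/2}\,ds\leq0,
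\]
and $Z_t(x_0)\geq0$. It follows in the usual way that $Z\geq0$ in
$\Sigma\times[0,1)$. For $t\geq7/8$ we conclude that
\[
\theta((1-t,0),t)\geq c\,e^{-\mu}(1-t)^\beta,\qquad\theta((0,0),t)=0 .
\]
So every H\"older seminorm with exponent larger than \eqref{betachoice} tends
to infinity. It remains to take $M=cB$.
\end{proof}

\section{Loss of continuity for compressible velocities}\label{compr}

Theorem~\ref{main3}(a) reduces to $d=1$ by adding dummy variables. In this
section, $\theta^u$ is the solution of $\theta_t=u\theta_x-\Lambda\theta$ on
$\Tm\times[0,T]$ with given smooth initial data $\theta_0$. The key is the
following approximation theorem.

\begin{theorem}\label{univ}
For all $\theta_0\in C^\infty(\Tm)$, $V\in C^\infty(\Tm\times[0,T])$ and
$\epsilon>0$ there is $u\in C^\infty(\Tm\times[0,T])$, vanishing wherever $V$
does, such that
\[
\sup_t\|u(\cdot,t)\|_{BMO}\leq26,\qquad\sup_{x,t}|\theta^u-\theta^V|\leq\epsilon .
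\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main3}{\rm(a)}]
Let $k\geq1$, and let $\theta_0$ be any smooth function with oscillation
greater than $1$. Pick $x',y'\neq1/2$ with $\theta_0(x')-\theta_0(y')>1$. For
$0\leq a\in C_0^\infty(0,1)$, solve the transport equation
$\vartheta_t=a(t)\sin(2\pi x)\vartheta_x$ with data $\theta_0$. If $\int a$
is large, its characteristics carry $x',y'$ by time $1$ to points $x^k,y^k$
within $1/k$ of the origin. Let $V=T^{-1}a(t/T)\sin2\pi x$. By the maximum
principle,
\[
|\theta^V(x,T)-\vartheta(x,1)|\leq T\sup|\Lambda\vartheta| .
\]
Take $T\leq2^{-k}$ small, and apply Theorem~\ref{univ} with a small
$\epsilon$. We obtain a velocity $u$ of BMO norm at most $26$, vanishing near
$t=0$ and $t=T$, with $\theta^u(x^k,T)-\theta^u(y^k,T)>1$.

The oscillation is still greater than $1$, so the step can be repeated. Start
from $\sin2\pi x$ and concatenate the velocities obtained for $k=1,2,\dots$.
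\end{proof}

Here is the mechanism behind Theorem~\ref{univ}. Let the velocity equal $a$
on fine stripes that fill half of the circle, let it vanish elsewhere, and
let the stripes themselves move with velocity $a$. The stripes sweep up the
diffusing particles, and the effective velocity differs from $a$ by at most
$1$, however large $a$ is. We will repeat this inside the stripes, gaining a
fixed amount of speed at each step. Iterated homogenization has been used for
passive scalars, to a different end, in \cite{AV,BSW}. The next lemma is
proved by the usual corrector method, with the cell problem solved by the
classical exponential formula for the Riemann--Hilbert problem.

\begin{lemma}\label{homog}
Let $s(x,t)$ and $b(x,t,y)$ be smooth and $1$-periodic in $x$ and $y$. Let
$\phi$ solve $\phi_t=s\phi_x$, $\phi(x,0)=x$. For positive integers $N$, set
\[
u_N=s+b(x,t,N\phi(x,t)),\qquad
\widehat b(x,t)=\tan\int_0^1\arctan b(x,t,y)\,dy .
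\]
Then $\theta^{u_N}\to\theta^{s+\widehat b}$ uniformly on $\Tm\times[0,T]$ as
$N\to\infty$.
\end{lemma}

\begin{proof}
Note that $\phi_x>0$ and $\phi(x+1,t)=\phi(x,t)+1$, so $u_N$ is periodic.
Constants in this proof may depend on everything except $N$. Let $\mathcal H$
be the Hilbert transform in $y$, so that $\Lambda_y=\mathcal H\partial_y$. Put
$\gamma=\arctan b$, and let $\overline\gamma\in(-\pi/2,\pi/2)$ be its mean in
$y$. The function $F=\exp(i(\gamma+i\mathcal H\gamma))$ has no negative
frequencies in $y$, and its mean is $e^{i\overline\gamma}$. Therefore
\[
\mathcal H\,{\rm Re}F={\rm Im}F-\sin\overline\gamma
=b\,{\rm Re}F-\sin\overline\gamma .
\]
So the smooth function $w={\rm Re}F/\cos\overline\gamma$ has mean one in $y$
and satisfies
\begin{equation}\label{cell}
bw-\mathcal Hw=\widehat b .
\end{equation}
Let $\theta=\theta^{s+\widehat b}$, and define
\[
P(x,t,y)=\frac{\theta_x}{\phi_x}\int_0^y(w-1)\,dy',\qquad
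P_N=P(x,t,N\phi),\qquad\Theta=\theta+P_N/N .
\]
The function $P$ is smooth and periodic in $x$ and $y$. With $w$ and
$\mathcal Hw$ evaluated at $y=N\phi$, we have, uniformly in $x$ and $t$,
\[
\Theta_t=\theta_t+s(w-1)\theta_x+o(1),\qquad\Theta_x=w\theta_x+o(1),\qquad
\Lambda\Theta=\Lambda\theta+(\mathcal Hw)\theta_x+o(1).
\]
Only the last relation needs a comment. Omitting $t$, we write
\[
\frac1N\Lambda P_N(x)=\frac1\pi\int_0^\infty
\frac{2P_N(x)-P_N(x+h/N)-P_N(x-h/N)}{h^2}\,dh .
\]
Replacing $P_N(x\pm h/N)$ by $P(x,N\phi\pm h\phi_x)$ turns the right side
into $\phi_x\Lambda_yP=(\mathcal Hw)\theta_x$. Both integrands are bounded by
$C\min(1,h^{-2})$, and they differ by at most $C(1+h^{-1})/N$. The relation
follows by dominated convergence.

By \eqref{cell},
\[
\Theta_t-u_N\Theta_x+\Lambda\Theta=(\widehat b-bw+\mathcal Hw)\theta_x+o(1)=o(1).
\]
Since $\Theta-\theta=O(1/N)$, the maximum principle finishes the proof.
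\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Fix smooth $1$-periodic functions $\eta,\zeta$ with values in $[0,1]$ such
that $\eta=1$ on $[-\frac14,\frac14]$, $\eta=0$ on $[\frac13,\frac23]$,
$\zeta=1$ on $[-\frac13,\frac13]$, and
$\overline\zeta=\int_0^1\zeta<\frac34$. Let
\[
E(a)=\tan\int_0^1\arctan\big(a(1-\eta(y))\big)\,dy .
\]
The integral is at most $\pi/4$ in absolute value. Hence $|E|\leq1$ and
$0\leq E'\leq2\int_0^1(1-\eta)<1$. So $a\mapsto a-E(a)$ has a smooth inverse
$\mathcal A$ on $\Rm$, with $\mathcal A(0)=0$ and $|\mathcal A(v)|\leq|v|+1$.
Fix also a smooth function $\sigma$ with $|\sigma|\leq3$ and
$|a-\sigma(a)|\leq(|a|-2)_+$.

We now describe {\bf the iteration}. Start from $g_0=0$, $v_0=V$ and
$\ell_0=1$. Given smooth $g_{k-1}$ and $v_{k-1}$, apply Lemma~\ref{homog}
with
\[
a_k=\mathcal A(v_{k-1}),\qquad s=g_{k-1}+a_k,\qquad b=-a_k(1-\eta(y)),
\]
and call the phase $\phi_k$. Then $s+\widehat b=g_{k-1}+v_{k-1}$ and
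$u_N=g_{k-1}+a_k\eta(N\phi_k)$. For a large $N=N_k$ we split $u_N=g_k+v_k$,
where
\[
g_k=g_{k-1}+\sigma(a_k)\,\eta(N_k\phi_k),\qquad
v_k=(a_k-\sigma(a_k))\,\eta(N_k\phi_k).
\]
We impose two conditions on $N_k$. The first is
$|\theta^{g_k+v_k}-\theta^{g_{k-1}+v_{k-1}}|\leq2^{-k}\epsilon$. The second is
that, with $\zeta_j=\zeta(N_j\phi_j)$,
\begin{equation}\label{carl}
\frac1{|J|}\int_J\zeta_j\cdots\zeta_k\,dx\leq\Big(\frac34\Big)^{k-j+1}
\end{equation}
for all $t$, all $1\leq j\leq k$ and all intervals $J$ with
$|J|\geq\ell_{j-1}$. This holds for large $N_k$ by induction. Indeed, for
$f=\zeta_j\cdots\zeta_{k-1}$ (with $f=1$ if $j=k$), integration by parts gives
\[
\int_Jf\,(\zeta(N\phi_k)-\overline\zeta)\,dx=O\big((1+|J|)/N\big)
\]
uniformly in $t$. Having fixed $N_k$, choose $0<\ell_k<\ell_{k-1}$ with
$\ell_k\sup_{x,t}|\partial_xg_k|\leq1$.

By construction, $|v_k|\leq(|a_k|-2)_+\leq(|v_{k-1}|-1)_+$. So $v_n\equiv0$
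for some $n$, and we take $u=g_n$. Then $|\theta^u-\theta^V|\leq\epsilon$.
Where $V=0$, all the $a_k$ vanish, and so does $u$.

It remains to bound {\bf the BMO norm}. At a point where $g_i\neq g_{i-1}$,
none of the factors $\eta(N_j\phi_j)$ with $j\leq i$ vanishes. Hence
$|g_i-g_{i-1}|\leq3\zeta_1\cdots\zeta_i$. Fix $t$ and an interval $J$. If
$|J|<\ell_n$, the oscillation of $u$ on $J$ is at most $1$. Otherwise, let
$k\geq0$ be the smallest index with $|J|\geq\ell_k$. Setting $g_{-1}=0$, write
\[
u=g_{k-1}+(g_k-g_{k-1})+\sum_{i>k}(g_i-g_{i-1}).
\]
The first term oscillates by at most $1$ on $J$, and the second is bounded by
$3$. By \eqref{carl} with $j=k+1$, the mean over $J$ of the absolute value of
the third is at most $3\sum_{i\geq1}(3/4)^i=9$. Thus the mean oscillation of
$u$ on $J$ is at most $2(1+3+9)=26$.
\end{proof}

\section{Compressible velocities of small norm}\label{small}

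In this section we regard all functions as defined on $\Rm^d$, with an
arbitrary period, and constants may depend on $\beta\in(1/2,1)$. We write
$D_r(z)$ for the ball of radius $r$ centered at $z$. We use the
John--Nirenberg inequality (see \cite{Stein}) and the theorem of Coifman,
Rochberg and Weiss \cite{CRW}: for the Riesz transforms
$R_j=\partial_j\Lambda^{-1}$ one has
$\|[b,R_j]\|_{L^2\to L^2}\leq C\|b\|_{BMO}$. As $R_j$ is antisymmetric, this
gives
\begin{equation}\label{crw}
\left|\int_{\Rm^d}(u\cdot\nabla f)\,\Lambda f\,dx\right|
=\frac12\left|\sum_j\int_{\Rm^d}\Lambda f\,[u_j,R_j]\Lambda f\,dx\right|
\leq C\|u\|_{BMO}\|\nabla f\|_2^2 .
\end{equation}

\begin{lemma}\label{cacc}
Let $\theta,u$ be smooth, periodic and satisfy \eqref{ps} on a time interval
$I$ with $|I|\leq1$. Suppose that $[\theta]_\beta\leq N$,
$\|u\|_{BMO}\leq B$ and $|\overline u_{D_1(z)}|\leq\mu$ on $I$, where
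$\mu\geq1$. If $B\leq c(\beta,d)$, then
$\|\nabla\theta\|_{L^2(D_1(z)\times I)}\leq C\mu N$.
\end{lemma}

\begin{proof}
Let $z=0$. Take $\chi\in C_0^\infty(D_2)$ equal to $1$ on $D_1$, and
$\chi_0\in C_0^\infty(D_1)$ with integral $1$. Put $a(t)=\int\theta\chi_0$,
$g=\theta-a$ and $f=\chi g$. Then $|g|\leq CN(1+|x|)^\beta$, and
\[
f_t=u\cdot\nabla f-\Lambda f+F,\qquad
F=-g\,u\cdot\nabla\chi+\big(\Lambda(\chi g)-\chi\Lambda g\big)-a'\chi .
\]
The first term of $F$ has $L^2$ norm at most $C\mu N$. The second equals
$g\Lambda\chi-c_d\int\delta_h\chi\,\delta_hg\,|h|^{-d-1}dh$, which is bounded
by $CN$ on $D_4$. Outside $D_4$ it equals $\Lambda f$, which is bounded by
$CN|x|^{-d-1}$. For the third term, we have
\[
a'=\int\chi_0(u-\overline u_{D_1})\cdot\nabla f
-\int g\,\overline u_{D_1}\cdot\nabla\chi_0-\int g\,\Lambda\chi_0 .
\]
Altogether, $\|F\|_2\leq C\mu N+CB\|\nabla f\|_2$. Multiply the equation for
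$f$ by $\Lambda f$ and use \eqref{crw}. For small $B$, we get
\[
\frac d{dt}\|\Lambda^{1/2}f\|_2^2+\|\nabla f\|_2^2\leq C\mu^2N^2 .
\]
Since $f$ is supported in $D_2$, $[f]_\beta\leq CN$ and $\beta>1/2$, we have
$\|\Lambda^{1/2}f\|_2\leq CN$ at all times. Integration over $I$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}{\rm(b)}]
Let $N=\sup_{t\leq T}[\theta(\cdot,t)]_\beta<\infty$ and
$B=\sup_t\|u\|_{BMO}$. Fix $x_0$, $t_0$, $r>0$ and a small $\kappa>0$. With
$\ell=r/\kappa$, consider
\[
\widetilde\theta(x,t)=\ell^{-\beta}\theta(x_0+\ell x,t_0+\ell t),\qquad
-\tau\leq t\leq0,\qquad\tau=\min(1,t_0/\ell).
\]
It solves \eqref{ps} with a rescaled velocity $\widetilde u$, and the bounds
$N$ and $B$ are unchanged. Next replace $x$ by $x+X(t)$, where $X(0)=0$ and
$-X'$ is the mean of $\widetilde u$ over $D_1(X)$. This adds $X'$ to the
velocity, so we may assume that $\widetilde u$ has mean zero over $D_1(0)$.
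Then $\|\widetilde u\|_{L^2(D_1(z))}\leq CB\log(2+|z|)$ for all $z$, and
Lemma~\ref{cacc} gives
\begin{equation}\label{force}
\int_{-\tau}^0\int_{D_1(z)}|\widetilde u\cdot\nabla\widetilde\theta|\,dx\,dt
\leq CBN\log^2(2+|z|).
\end{equation}
By Duhamel's formula,
\[
\nabla S_\kappa\widetilde\theta(0,0)=
(\nabla S_\kappa e^{-\tau\Lambda}\widetilde\theta)(0,-\tau)+
\int_0^\tau\big(\nabla S_\kappa e^{-s\Lambda}
(\widetilde u\cdot\nabla\widetilde\theta)\big)(0,-s)\,ds .
\]
The first term is bounded by $CN$ if $\tau=1$. If $\tau<1$, it involves only
the initial data and is bounded by $C\kappa^{\beta-1}[\theta_0]_\beta$. For
$s\leq1$ the kernel of $\nabla S_\kappa e^{-s\Lambda}$ is bounded by
$C(\kappa)(1+|x|)^{-d-1}$, so by \eqref{force} the second term is at most
$C(\kappa)BN$. Now
$r^{1-\beta}\nabla S_r\theta(x_0,t_0)=
\kappa^{1-\beta}\nabla S_\kappa\widetilde\theta(0,0)$, and Lemma~\ref{hold}
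gives
\[
N\leq C[\theta_0]_\beta+\big(C\kappa^{1-\beta}+C(\kappa)B\big)N .
\]
Choose first $\kappa$ and then $B$ so small that the bracket is at most $1/2$.
\end{proof}

\section{Stronger dissipation and further discussion}\label{further}

For the dissipation $\Lambda^\alpha$ with $1<\alpha<2$, Delgadino and Smith
\cite{DS} proved a H\"older estimate for divergence free velocities in the
critical spaces $L^q_t(BMO^{-\gamma}_x)$. They asked whether it extends to
$L^q_t(B^{-\gamma}_{\infty,\infty})$. For periodic solutions and regularity
in $x$, the argument of Section~\ref{etf} shows that it does.

\begin{theorem}\label{alpha}
Let $1<\alpha<2$, $0<\gamma\leq\alpha-1$ and $\alpha/q+\gamma=\alpha-1$. Let
$\theta,u$ be smooth, with ${\rm div}\,u=0$ and
$\theta_t=(u\cdot\nabla)\theta-\Lambda^\alpha\theta$. Suppose that
$\sup_\lambda\lambda^{1+\gamma}\|\nabla S_\lambda u(\cdot,t)\|_\infty$ has
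norm at most $B$ in $L^q(0,T)$. Then
$[\theta(\cdot,t)]_\beta\leq C\min(1,t)^{-\beta/\alpha}\|\theta_0\|_\infty$,
where $\beta>0$ and $C$ depend only on $B,\alpha,\gamma,d$.
\end{theorem}

\begin{proof}
Constants may now depend on $\alpha$ and $\gamma$. Let
$b(s)=\sup_\mu\mu^{1+\gamma}\|\nabla S_\mu v(\cdot,s)\|_\infty$. In
Section~\ref{etf}, take
\[
\tau=r^\alpha+s,\qquad\lambda=\tau^{1/\alpha},\qquad R=K\lambda,\qquad
n=\lambda^{1/4}\|\psi\|_p .
\]
With the kernel $|h|^{-d-\alpha}$, the same computations give \eqref{modul}
and \eqref{Fmod} with $(|h|/\lambda)^{\alpha/2}$ in place of
$(|h|/\tau)^{1/2}$. They also give the upper bound in \eqref{nineq}, and
\eqref{mineq} with $\kappa=c_1K^{-\alpha}$. Since
$|\Lambda^\alpha\Omega_R|\leq CR^{-\alpha}$ and $\tau R'=R/\alpha$, inequality
\eqref{Wineq} holds with $-\frac14W$ in place of $-\frac12W$.

By \eqref{dS}, the right side of \eqref{low} becomes $Cb\lambda^{-\gamma}$.
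If $\|\delta_hF\|_1\leq M|h|^{\alpha/2}$, the right side of \eqref{high}
becomes $CbM\int_0^\lambda\mu^{\alpha/2-\gamma-1}d\mu$, which converges
because $\gamma\leq\alpha-1<\alpha/2$. As
$\tau\lambda^{-1-\gamma}=\tau^{1/q}$, we obtain
\[
|I_1|+|I_2|\leq\omega\,(Y^{1/2}n+m)\leq\tfrac14(Yn+m)+\omega^2G,\qquad
\omega=CK^{-3/4}b\,\tau^{1/q}.
\]
Hence $\tau G'\leq(\omega^2-\frac14)G+C_1m$. If $q=\infty$, a large $K$ makes
$\omega^2\leq\frac18$, and \eqref{Gineq} follows. If $q<\infty$, then $q>2$,
so $\omega^2\leq\frac18+C\omega^q$, and a large $K$ makes
$\int\omega^q\,ds/\tau\leq1$. In this case \eqref{Gineq} and \eqref{mineq}
hold after $m$ and $G$ are multiplied by
$\exp(-C\int_0^s\omega^q\,ds/\tau)$, a factor between $c$ and $1$.

The proof of Theorem~\ref{key} now gives $m\leq C(r/\lambda)^\beta$ while
$R\leq1$, with $\beta=\alpha\kappa/(32C_1)$. We conclude as in
Section~\ref{bs}.
\end{proof}

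Let us return to $\alpha=1$. For divergence free velocities,
Theorems~\ref{main1} and \ref{main2} show no difference between BMO and
$B^0_{\infty,\infty}$. In Theorem~\ref{main3}(b), however, BMO is essential:
for any $\delta>0$, every $\theta^V$ is a uniform limit of solutions with
$\sup_t\|u\|_*\leq C\delta$. To see this, note that the function
\[
D(a)=\tan\int_0^1\arctan(a+\delta\cos2\pi y)\,dy-a
\]
has $D(0)=0$ and $D'(0)<0$. So for large $n$ there is a smooth $a(x,t)$ with
$D(a)=V/n$. Lemma~\ref{homog}, with $b=a+\delta\cos2\pi y$ and $s=U-a-V/n$,
replaces any velocity $U$ by $U-V/n+\delta\cos(2\pi N\phi)$ with an
arbitrarily small change in the solution. After $n$ steps, $V$ is replaced by
$u=\delta\sum_ke_k$, where $e_k=\cos(2\pi N_k\phi_k)$. We always have
$\lambda\|\partial_xS_\lambda e_k\|_\infty\leq C$. Starting from $\ell_0=1$,
and choosing first $N_k$ large and then $\ell_k<\ell_{k-1}$ small, we make
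this quantity at most $2^{-k}$ for $\lambda\notin(\ell_k,\ell_{k-1})$. Thus
$\|u\|_*\leq C\delta$.

We have not determined the threshold value of the BMO norm that separates
the two parts of Theorem~\ref{main3}. Also, the construction in
Section~\ref{compr} uses time dependence, and we leave open whether part (a)
holds with a stationary velocity.

\end{document}
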